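\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{On the extinction profile of convex solutions to fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how finite mass solutions of $u_t=\Delta u^m$ on $\R^N$ vanish when $0<m<\frac{N-2}{N+2}$. In this range radial solutions concentrate at a point, following the self-similar solution of the second kind of King and Peletier--Zhang. We prove that the same holds, with no symmetry assumption, whenever $u_0^{(m-1)/2}$ is convex. This covers all log-concave data, in all dimensions $N\ge3$ and in the whole range of exponents. The convergence is uniform in relative error and has an algebraic rate. The proof extends the solution to the inside of a paraboloid, where radial symmetry follows from two opposite parabolic inequalities for the Hessian of the potential.
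\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and let $u\ge0$ solve
\begin{equation}\label{fde}
u_t=\Delta u^m\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}
For $0<m<\frac{N-2}N$, solutions with small enough tails vanish at a finite time $T$, and their final shape depends on the tail. Daskalopoulos and Sesum \cite{DS} proved that suitable data lying between two Barenblatt solutions have a Barenblatt profile; rates were obtained in \cite{BBDGV}. They also constructed solutions which outlive their Barenblatt tail and have finite mass from then on. This leads back to the basic problem, the extinction of solutions of finite mass.

Here the Barenblatt solutions are replaced by a self-similar solution of the second kind. By King \cite{K} and Peletier and Zhang \cite{PZ} (see also \cite[Chapter 7]{V}), there is a unique $\beta$ for which \eqref{fde} has a smooth positive solution
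\begin{equation}\label{king}
U(x,t)=|t|^{\alpha}f\big(|x|/|t|^{\beta}\big),\qquad t<0,\qquad \alpha=\frac{1-2\beta}{1-m},
\end{equation}
with $f(\rho)\sim C\rho^{-(N-2)/m}$ at infinity. It is unique up to the scaling
\[
U_\mu(x,t)=\mu^{2/(1-m)}U(\mu x,t).
\]
One has $0<\beta<\frac12$ in the range
\begin{equation}\label{range}
0<m<\frac{N-2}{N+2},
\end{equation}
which we assume throughout.

King's formal analysis predicts that $U$ describes the extinction of finite mass solutions. Galaktionov and Peletier \cite{GP} proved this for radial solutions, by one-dimensional methods. Del Pino and S\'aez \cite{dPS} treated nonradial solutions at the exponent $m=\frac{N-2}{N+2}$, where \eqref{fde} is the conformally invariant Yamabe flow. In the range \eqref{range} we know of no earlier result on the convergence of nonradial solutions to $U$; see \cite{BF} for the equally incomplete picture on bounded domains. The difficulty is that the solution concentrates. Reflection arguments see only the scale of the initial data, and no Lyapunov functional adapted to $U$ is known without radial symmetry.

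We confirm King's prediction for all convex solutions. The result is an analogue of Huisken's theorem \cite{H} that convex hypersurfaces shrink to round points.

\begin{thm}\label{main}
Assume \eqref{range}. Let $0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N)$ be nonzero, and assume that $u_0^{(m-1)/2}:\R^N\to(0,\infty]$ is convex. Let $T$ be the extinction time of $u$. Then there are $x_0\in\R^N$ and $\mu,\gamma,C>0$ such that
\[
\sup_{x\in\R^N}\left|\frac{u(x,t)}{U_\mu(x-x_0,t-T)}-1\right|\le C\,(T-t)^{\gamma}
\qquad\text{for }T/2\le t<T .
\]
\end{thm}

No symmetry, smoothness or strict convexity is required of $u_0$. Since the exponential of a convex function is convex, we obtain the following.

\begin{cor}
The conclusion of Theorem \ref{main} holds for every nonzero integrable log-concave $u_0$, for instance the indicator function of any convex body. In particular $(T-t)^{-\alpha}\|u(\cdot,t)\|_\infty$ has a positive finite limit, and the level sets of $u$ become round spheres at the scale $(T-t)^\beta$.
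\end{cor}

\begin{rem}
The theorem also applies to convex solutions that live longer in the sense of \cite{DS}. Let $u_0$ be bounded with $u_0^{(m-1)/2}$ convex, and let $(u_0-B(\cdot,0))_+\in L^1$ for a Barenblatt solution $B$ that vanishes before $u$ does. By $L^1$ contraction, $u$ has finite mass when $B$ vanishes, and convexity is preserved (Lemma \ref{basic}). So the conclusion of Theorem \ref{main} holds near $T$.

We do not treat nonconvex data or bounded domains, and we do not determine the best $\gamma$.
\end{rem}

Let us describe the proof. We identify $\R^N$ with the paraboloid $r=|x|^2$ in $\R^{N+1}$ and extend $u$ to the region $r>|x|^2$. The extension solves a fast diffusion equation in which $\sqrt{r-|x|^2}$ is the radius in a space of dimension zero. Radial symmetry then means independence of $x$ at fixed $r$. We show that $u^{(m-1)/2}$ has an extension which is convex in $(x,r)$.

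For a blow-up limit, let $g$ be a second $x$-derivative of the extended Newtonian potential. The concavity of $u\mapsto u^m$ makes $g$ a supersolution of a linear equation, and this forces $g\ge0$. The convexity of the extension makes $g$ a supersolution of a second equation, with slower diffusion. In the range \eqref{range} a positive supersolution of the second equation decays too slowly to be compatible with scaling. Hence $g\equiv0$.

Several ingredients come from earlier work. The use of convex envelopes is due to Alvarez, Lasry and Lions \cite{ALL}, and the preservation of the convexity of $u^{(m-1)/2}$ is known \cite{LV,ILS}. Our extension is a nonlinear relative of those in \cite{W,CS}. Proposition \ref{pinch} is in the spirit of Andrews' non-collapsing estimate \cite{An}, and Proposition \ref{sturm} uses intersection comparison as in \cite{GP}.

Section \ref{s2} contains preliminary estimates. The extension is constructed in Section \ref{s3}. Compactness of the rescaled solutions is proved in Section \ref{s4}, and radial symmetry of their limits in Section \ref{s5}. Section \ref{s6} completes the proof of Theorem \ref{main}. A regularity lemma is proved in the appendix.

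\section{Preliminary Estimates}\label{s2}

We write $\jx=(1+|x|^2)^{1/2}$, and $f\asymp g$ if $cg\le f\le Cg$. Set
\[
\nu=\frac{2m}{1-m},\qquad \kappa=\nu+1,\qquad k=\frac{N-2}{\nu}.
\]
Condition \eqref{range} is equivalent to $2\kappa<N$, and to $k>2$.

We refer to \cite{HP,V} for existence, uniqueness, comparison and continuous dependence in $L^1_{\rm loc}$. Our solutions vanish in finite time, and they are smooth and positive before that time. Put
\[
\zeta=u^{\frac{m-1}2},\qquad v=u^m=\zeta^{-\nu},\qquad a=m\zeta^2,\qquad w(x,t)=\int_t^Tv(x,t')\,dt' .
\]
Then $u=\zeta^{-\nu-2}$, the function $w$ is the Newtonian potential of $u$, and
\begin{equation}\label{eqs}
\zeta_t=m\big(\zeta^2\Delta\zeta-\kappa\zeta|\nabla\zeta|^2\big),\qquad w_t=-v,\qquad -\Delta w=u .
\end{equation}
The equation is invariant under the scalings $\mu^{\nu+2}u(\mu x,t)$ and $\lambda u(x,\lambda^{m-1}t)$. By the Aronson--B\'enilan inequality, $t^{-\nu/2}v$ is nonincreasing in $t$. Hence
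\begin{equation}\label{AB}
\frac{c\,w(x,t)}{T-t}\le v(x,t)\le\frac{C\,w(x,t')}{t-t'}\qquad(0\le t'<t<T),
\end{equation}
with constants that are uniform for $t$ bounded away from $0$.

\begin{lem}\label{basic}
The function $\zeta(\cdot,t)$ is convex for $0<t<T$. On compact subintervals of $(0,T)$ we have $v\asymp w\asymp\jx^{2-N}$.
\end{lem}

\begin{proof}
We recall the argument for convexity, which does not use $u_0\in L^1$. Suppose first that $\zeta(\cdot,0)\asymp\jx^k$. Then $v\le C\jx^{2-N}$, because the right side is superharmonic. Let $\phi$ touch the spatial convex envelope of $\zeta$ from below at $(x,t)$, where $x=\sum\lambda_ix_i$ and the $x_i$ are contact points. Then $\nabla\phi=\nabla\zeta(x_i)$ and $\phi_t\ge\sum\lambda_i\zeta_t(x_i)$. Moving each $x_i$ by $\eps\zeta(x_i)e$ and summing over an orthonormal basis of vectors $e$ gives $\phi^2\Delta\phi\le\sum\lambda_i(\zeta^2\Delta\zeta)(x_i)$. So the envelope is a viscosity supersolution of the equation for $\zeta$. Comparing it with the solution with datum $u_0+\eps$, and letting $\eps\to0$, shows that it equals $\zeta$. A general $\zeta(\cdot,0)$ is the almost everywhere limit of $\inf_{x'}\{\zeta(x',0)+i|x-x'|^k\}+\jx^k/i$, and convexity passes to the limit.

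The lower bounds follow from \eqref{AB}, since $w$ is the potential of a positive function. For the upper bounds, suppose $u\le C\jx^{-p}$ at some time, with $p>\nu+2$ and $p\ne N$. Then $w\le C\jx^{2-\min(p,N)}$. By \eqref{AB}, at later times we may make the replacement
\begin{equation}\label{boot}
p\longmapsto \frac{\min(p,N)-2}{m}.
\end{equation}
The number $\nu+2$ is a repelling fixed point of this map, and $(N-2)/m>N$. So finitely many steps lead to $p=(N-2)/m$.

To start the iteration, note that convexity and finite mass give $\zeta(x,0)\ge c\jx$. On the ball $B=B_{\jx/4}(x)$ we have
\[
\int_B|x-x'|^{2-N}u_0\,dx'\le C\|u_0\|_{1}^{2/N}\|u_0\|_{L^\infty(B)}^{1-2/N}.
\]
Thus $w(x,0)\le C\jx^{-q}$ with $q=(\nu+2)(N-2)/N>\nu$, and we may start with $p=q/m>\nu+2$.
\end{proof}

The next lemma controls linear equations at infinity, where the diffusion is very fast.

\begin{lem}\label{far}
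Let $D\ge3$, and let $b\asymp\langle X\rangle^{2k}$ on $\R^D\times[t_1,t_2]$.
\begin{enumerate}
\item[(i)] Let $R\ge1$, $M\ge0$ and $\eta\in\R$. Suppose $f_t\le b\Delta f$ for $|X|>R$, and $\limsup_{|X|\to\infty}f\le0$ uniformly in $t$. If $|X|^{D-2}f$ is at most $\eta$ on $|X|=R$ and at most $\eta+M$ at $t=t_1$, then
\[
|X|^{D-2}f\le\eta+2Me^{-cR^2(t-t_1)}\qquad\text{for }|X|\ge R .
\]
\item[(ii)] If $f\ge0$, $f_t\ge b\Delta f$, and $f(\cdot,t_1)\ge1$ on a ball, then $f(X,t_2)\ge c\langle X\rangle^{2-D}$.
\end{enumerate}
The constant in (i) depends only on the bounds for $b$. The one in (ii) depends also on the ball and on $t_2-t_1$.
\end{lem}

\begin{proof}
Since $b\ge c|X|^4$ and $\Delta|X|^{1-D}=(D-1)|X|^{-1-D}$, the function
\[
|X|^{2-D}\big(\eta+M(2-R/|X|)e^{-cR^2(t-t_1)}\big)
\]
is a supersolution. This gives (i). For (ii), the usual barrier for the strong maximum principle gives $f\ge c_R>0$ on $B_R$ during the second half of the time interval. Now apply (i) to $-f$, with $R$ large and $M=-\eta=c_RR^{D-2}$.
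\end{proof}

\section{The extension}\label{s3}

Let $\cP=\{(x,r)\in\R^{N+1}:r>|x|^2\}$ and $y=r-|x|^2$. We identify $\R^N$ with $\partial\cP$. \emph{Convexity, and the derivatives $D$ and $\partial_E$ for $E\in\R^{N+1}$, refer to the coordinates $Z=(x,r)$. Values of functions are written in the coordinates $(x,y)$.} Translations and dilations $(x,y)\mapsto(\mu(x-x_0),\mu^2y)$ are affine in $(x,r)$.

Define
\[
\Sigma=\begin{pmatrix}I&2x\\2x^T&4r\end{pmatrix},\qquad
L_j=\tr(\Sigma D^2)+2(N+j)\partial_r,\qquad \Gamma(f)=\Sigma Df\cdot Df .
\]
In the coordinates $(x,y)$,
\[
L_j=\Delta_x+4y\,\partial_y^2+2j\,\partial_y .
\]
For $j\ge1$ this is the Laplacian of $\R^{N+j}$ acting on functions of $X=(x,z)$ that depend only on $x$ and $y=|z|^2$. Note that $|X|^2=r$. On $\partial\cP$ we read $L_0f$ and $\Gamma(f)$ as $\Delta f$ and $|\nabla f|^2$.

The matrix $\Sigma$ is affine in $Z$. With $e_r$ the last coordinate vector,
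\begin{equation}\label{affine}
\Sigma(Z+E)-\Sigma(Z)=2(E\otimes e_r+e_r\otimes E),\qquad\text{so}\qquad \partial_EL_j=L_{j+2}\partial_E .
\end{equation}
We will solve $u_t=L_0u^m$ in $\cP$, or equivalently
\begin{equation}\label{ext}
\zeta_t=m\big(\zeta^2L_0\zeta-\kappa\zeta\,\Gamma(\zeta)\big).
\end{equation}
A solution of \eqref{fde}, regarded as independent of $y$, solves this equation. So does a radial solution regarded as a function of $r$.

For $f$ defined on $\partial\cP$ or on $\overline\cP$, let $\cC f$ be its convex envelope on $\overline\cP$. We use this when $f$ grows faster than linearly in $r$, and when $f=w$. In both cases, for $Z\in\cP$ there are an affine function
\[
p=p_0+p_1\cdot x+p_2r\le f
\]
and a finite convex combination $Z=\sum\lambda_iZ_i$, $\lambda_i>0$, with $f(Z_i)=p(Z_i)$. Indeed, take $p$ to be a supporting function of $\cC f$ at $Z$. It suffices that $f-p\ge cr$ at infinity. For $f=w$ this holds because $\cC w\ge c(1+r)^{1-N/2}>0$ and $w\to0$ force $p_2<0$.

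\begin{lem}\label{contact}
Let $f$ be $C^2$ near each $Z_i$ (only along $\partial\cP$ if $Z_i\in\partial\cP$). Let $\phi\in C^2$ touch $\cC f$ from below at $Z\in\cP$. Then $D\phi(Z)=Dp$. Moreover, for any $\sigma_i>0$ and any symmetric matrix $0\le\Sigma'\le\Sigma(Z)$,
\[
\Big(\sum\lambda_i\sigma_i\Big)^2\tr\big(\Sigma'D^2\phi(Z)\big)\le\sum\lambda_i\sigma_i^2\big(L_0f(Z_i)-2Np_2\big).
\]
\end{lem}

\begin{proof}
Let $S$ be the span of the vectors $Z_i-Z$, and let $\pi$ be the orthogonal projection onto $S^\perp$. By \eqref{affine}, $\pi\Sigma(Z_i)\pi=\pi\Sigma(Z)\pi$. Put $A=\Sigma(Z)^{1/2}$, which is invertible. Multiplying $\Sigma(Z_i)^{1/2}$ on the right by a suitable orthogonal matrix, we find $A_i$ with
\[
A_iA_i^T=\Sigma(Z_i),\qquad \pi A_i=\pi A .
\]
If $Z_i\in\partial\cP$, the range of $A_i$ is tangent to $\partial\cP$.

Fix $e\in\R^{N+1}$. Move $Z_i$ along a curve $Z_i(\eps)$ with velocity $\sigma_iA_ie$, staying in $\partial\cP$ if it starts there. Varying the weights $\lambda_i$ adds an arbitrary element of $S$ to the velocity of the barycenter $Z(\eps)$. So we can give $Z(\eps)$ the velocity $(\sum\lambda_i\sigma_i)Ae$. Then
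\[
(\phi-p)(Z(\eps))\le\sum\lambda_i(\eps)(f-p)(Z_i(\eps))
=\frac{\eps^2}2\sum\lambda_i\sigma_i^2P_i(A_ie,A_ie)+o(\eps^2),
\]
where $P_i\ge0$ is the Hessian of $f-p$ at its minimum point $Z_i$. Hence $D\phi(Z)=Dp$ and
\[
\Big(\sum\lambda_i\sigma_i\Big)^2D^2\phi(Ae,Ae)\le\sum\lambda_i\sigma_i^2P_i(A_ie,A_ie).
\]
Sum this over the columns $e$ of $K=A^{-1}\Sigma'^{1/2}$. Since $KK^T\le I$ and $\tr(A_i^TP_iA_i)=L_0(f-p)(Z_i)$, the lemma follows.
\end{proof}

\begin{lem}\label{envelope}
Let $\tilde\zeta$ be either $\zeta$ on $\partial\cP$, or a continuous extension of $\zeta$ to $\overline\cP$ which is a smooth solution of \eqref{ext} in $\cP$. Assume $\tilde\zeta(x,y,t)\ge\zeta(x,t)$ and $\tilde\zeta\ge c(1+r)^{k/2}$. Then $\cC\tilde\zeta$ is a viscosity supersolution of \eqref{ext} in $\cP$.
\end{lem}

\begin{proof}
Let $\phi$ touch $\cC\tilde\zeta$ from below at $(Z,t)$, with $Z=(x,r)$. Write $\zeta_i=\tilde\zeta(Z_i,t)$, so that $\phi=\sum\lambda_i\zeta_i$ at this point, and put $J=\sum\lambda_i\zeta_i^2-\phi^2\ge0$. Since $\zeta$ is convex, $p(Z)=\cC\tilde\zeta(Z)\ge\zeta(x)$. Also $\zeta(x)\ge p(Z)-p_2y$, so $p_2\ge0$. Lemma \ref{contact} with $\sigma_i=\zeta_i$ gives
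\[
\sum\lambda_i\zeta_i^2L_0\tilde\zeta(Z_i)\ge\phi^2L_0\phi+2Np_2J .
\]
From the identity $\Gamma(p)=|p_1|^2-4p_0p_2+4p_2\,p$ we get
\[
\sum\lambda_i\zeta_i\Gamma(\tilde\zeta)(Z_i)=\phi\,\Gamma(\phi)+4p_2J .
\]
Finally $\phi_t\ge\sum\lambda_i\tilde\zeta_t(Z_i)$. Therefore
\[
\phi_t-m\big(\phi^2L_0\phi-\kappa\phi\,\Gamma(\phi)\big)\ge2m(N-2\kappa)p_2J\ge0 .\qedhere
\]
\end{proof}

Fix $t_0=T/2$. Hats denote the quantities associated with the extension.

\begin{prop}\label{exist}
There is a positive continuous function $\hat u$ on $\overline\cP\times(t_0,T)$, equal to $u$ on $\partial\cP$, which is a smooth solution of $\hat u_t=L_0\hat u^m$ in $\cP$ and has the following properties.
\begin{enumerate}
\item[(i)] $\hat\zeta(\cdot,t)$ is convex, and nondecreasing in $r$.
\item[(ii)] $(t-t_0)^{-\nu/2}\hat v$ is nonincreasing in $t$.
\item[(iii)] $\hat w=\int_t^T\hat v\,dt'$ satisfies $\hat w_t=-\hat v$ and $L_0\hat w=-\hat u$.
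\item[(iv)] $\hat v\asymp\hat w\asymp(1+r)^{1-N/2}$ on compact subintervals of $(t_0,T)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $C$ with $v\le C\jx^{2-N}$ for $t\ge t_0$, and define
\[
\overline v=\min\{v(x,t),\,C(1+r)^{1-N/2}\},\qquad \underline v=(\cC\zeta)^{-\nu}.
\]
Then $\overline v$ is a supersolution and $\overline v^{-1/\nu}$ is convex, so $\underline v\le\overline v$. By Lemma \ref{envelope}, $\underline v$ is a subsolution. Also
\begin{equation}\label{chord}
\cC\zeta(x,y)\le\tfrac12\big(\zeta(x+\sqrt y\,e)+\zeta(x-\sqrt y\,e)\big),\qquad|e|=1 .
\end{equation}
So both barriers take the boundary values $v$ continuously, and both are comparable to $(1+r)^{1-N/2}$ on compact time intervals.

Exhaust $\cP$ by smooth domains $\cP_i\Subset\cP$. Solve the equation in $\cP_i\times(t_0,T-1/i)$ with data $\overline v$ on the parabolic boundary. These problems are uniformly parabolic. By comparison, the solutions decrease in $i$ and lie between $\underline v$ and $\overline v$. Their limit $\hat v$ is a solution, and it lies above every viscosity subsolution which is at most $\overline v$.

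By Lemma \ref{envelope}, $(\cC\hat\zeta)^{-\nu}$ is such a subsolution. Thus $\cC\hat\zeta=\hat\zeta$. Since $\hat\zeta(x,y)\ge\zeta(x)$, we obtain (i). For $\lambda>1$, the solution $\lambda^{-\nu/2}\hat v(\cdot,t_0+\lambda(t-t_0))$ is at most $\overline v$, by the Aronson--B\'enilan inequality for $v$. This gives (ii). Integrating the equation in time gives (iii), and (iv) follows from the barriers.
\end{proof}

By (ii), the inequalities \eqref{AB} hold for $\hat v$ and $\hat w$ at times close to $T$. The next lemma is proved in the appendix.

\begin{lem}\label{reg}
Suppose that an extension satisfies (i), the equations in (iii), and $\hat v\asymp\hat w\asymp(1+r)^{1-N/2}$ on a time interval. Put $Q=-\hat w_r$. Then on compact subsets of the interior of this interval, for $E=(e,0)$ with $|e|=1$,
\[
Q\asymp(1+r)^{-N/2},\qquad|\partial_E^2\hat w|\le C(1+r)^{-N/2},\qquad|\hat w_{rr}|\le C(1+r)^{-1-N/2}.
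\]
Moreover $|\nabla^iv|+|\nabla^iw|\le C\jx^{2-N-i}$ for $i\le2$, and $\hat v$ is locally H\"older continuous up to $\partial\cP$. All constants depend only on $m$, $N$, the assumed bounds and the intervals.
\end{lem}

\section{Compactness of the rescaled solutions}\label{s4}

The first result says that the solution never becomes much thinner in a direction of $\R^N$ than in the new direction. Fix $t_1\in(t_0,T)$.

\begin{prop}\label{pinch}
There is $\theta\ge1$ such that
\[
\hat w(x,\theta y,t)\le\cC w(x,y,t)\qquad\text{on }\overline\cP\times[t_1,T).
\]
\end{prop}

\begin{proof}
Consider first $t=t_1$. By Lemma \ref{reg} and $w>0$,
\[
w(x')\ge w(x)+\nabla w(x)\cdot(x'-x)-C\jx^{-N}|x'-x|^2\qquad\text{for all }x,x'.
\]
The right side is affine in $(x',|x'|^2)$, so $\cC w(x,y)\ge w(x)-C\jx^{-N}y$. The lower bound for $Q$ gives
\[
\hat w(x,\theta y)\le w(x)-c\jx^{-N}\min\{\theta y,\jx^2\}.
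\]
This proves the claim for $y\le(c/C)\jx^2$ if $\theta\ge C/c$. For larger $y$ we have $\cC w\ge c'y^{1-N/2}$ and $\hat w(x,\theta y)\le C'(\theta y)^{1-N/2}$, so it suffices to increase $\theta$.

Suppose the inequality fails at a later time $t_2$. For small $\eps>0$, the function
\[
\phi-\cC w,\qquad \phi=\hat w(x,\theta y,t)-\eps(t-t_1),
\]
has a positive maximum on $\overline\cP\times[t_1,t_2]$, at a point with $y>0$ and $t>t_1$. Let $x_i$ be the contact points there. Apply Lemma \ref{contact} with $\sigma_i=1$ and $\Sigma'=\Sigma-4y(1-\theta^{-1})e_r\otimes e_r$. This gives
\[
-\hat u(x,\theta y,t)=\Delta_x\phi+\frac{4y}\theta\phi_{yy}\le\sum\lambda_i\Delta w(x_i)=-\sum\lambda_iu(x_i).
\]
Also $\phi_t\ge\sum\lambda_iw_t(x_i)$. Therefore, at $(x,\theta y,t)$,
\[
\hat v+\eps\le\sum\lambda_iu(x_i)^m\le\Big(\sum\lambda_iu(x_i)\Big)^m\le\hat v ,
\]
a contradiction.
\end{proof}

For $t<T$ write $s=T-t$. Let $\zeta_*(t)=\min\zeta(\cdot,t)$, attained at a point $\xi(t)$, and define the length
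\[
\ell(t)=s^{1/2}\zeta_*(t).
\]
The \emph{frame of time $t$} is the rescaled solution
\[
\zeta_*(t)^{-1}\,\hat\zeta\big(\xi(t)+\ell(t)x,\ \ell(t)^2y,\ T+s\tau\big).
\]
It solves \eqref{ext} and vanishes (that is, $\hat u$ vanishes) at $\tau=0$. At $\tau=-1$ its minimum is $1$, attained at the origin.

\begin{prop}\label{compact}
For $t$ close to $T$ the following hold, with constants independent of $t$.
\begin{enumerate}
\item[(a)] In the frame of time $t$ we have $\hat v\asymp\hat w\asymp(1+r)^{1-N/2}$ at $\tau=-1$.
\item[(b)] If $t\le t'\le t+s/2$, then $\ell(t')\asymp\ell(t)$ and $|\xi(t')-\xi(t)|\le C\ell(t)$.
\item[(c)] If $t\le t'<T$, then $\ell(t')\le C\ell(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: quadratic growth.} Let bars denote averages over $B_\rho(x)$. By the potential representation and \eqref{AB},
\[
c\rho^2\bar u\le\bar w\le Cs\bar v\le Cs\bar u^m,\qquad\text{so}\qquad\bar w\le Cs(s/\rho^2)^{\nu/2}.
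\]
The uniform measure on this ball, lifted to $\partial\cP$, has barycenter $(x,y)$ with $y=N\rho^2/(N+2)$. Hence, by Proposition \ref{pinch} and Jensen's inequality,
\begin{equation}\label{avg}
\hat w(x,\theta y,t)\le\cC w(x,y,t)\le\bar w .
\end{equation}
Using this at time $t-s$ together with \eqref{AB}, we get $\hat\zeta(x,y,t)\ge c\sqrt{y/s}$.

Pass to the frame of time $t$, at $\tau=-1$. The point which divides the chord from the origin to $(x,|x|^2)$ in the ratio $\lambda:(1-\lambda)$ has $y=\lambda(1-\lambda)|x|^2$. Take $\lambda=K/|x|^2\le\frac12$, with $K$ so large that $\hat\zeta\ge2$ at this point. Convexity gives $2\le\lambda\zeta(x)+1$. We conclude that
\begin{equation}\label{quad}
\zeta(x,-1)\ge c\jx^2 .
\end{equation}

\emph{Step 2: proof of (b).} Let $-1\le\tau\le-\frac12$. By \eqref{quad} and the Aronson--B\'enilan inequality, $\zeta(x,\tau)\ge c\jx^2$. Therefore $\zeta(x,\tau)\ge c\,\zeta_*(\tau)^{1/2}|x|$. Compare with the singular Barenblatt solution, for which $\zeta=c_0|x|/(\tau_1-\tau)^{1/2}$. It follows that $u$ vanishes within a time $C/\zeta_*(\tau)$. Since this time is at least $\frac12$, we get $\zeta_*(\tau)\le C$. Hence $\zeta_*(\tau)\asymp1$ and $|\xi(\tau)|\le C$.

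\emph{Step 3: proof of (a).} By (b), an estimate which holds at $\tau=-1$ in every late frame also holds at $\tau=-2$ and at $\tau=-\frac12$. By \eqref{quad}, $u\le C\jx^{-2(\nu+2)}$. So the iteration \eqref{boot} gives $v,w\le C\jx^{2-N}$, uniformly.

By \eqref{AB}, $w(\xi(-\frac12),-1)\ge c$. In view of the upper bound for $u$, a fixed ball must carry mass at least $c$ at $\tau=-1$. Hence $w\ge c\jx^{2-N}$, and by \eqref{AB} the same holds for $v$.

For the extension, the upper bounds follow from \eqref{avg} and \eqref{AB}. The lower bounds follow from $\hat\zeta\le\cC\zeta$, \eqref{chord} and \eqref{AB}.

\emph{Step 4: proof of (c).} We use a quotient of Berryman--Holland type \cite{BH}. We have
\[
\frac d{dt}\int uv=-(1+m)\int|\nabla v|^2,\qquad\frac d{dt}\int|\nabla w|^2=-2\int uv,\qquad\int uv=\int\nabla w\cdot\nabla v .
\]
By the Cauchy--Schwarz inequality, $\int uv\big/\big(\int|\nabla w|^2\big)^{(1+m)/2}$ is nonincreasing. By (a) this quotient is comparable to $\ell^{\,N-(N+2)(1+m)/2}$, and the exponent is positive by \eqref{range}.
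\end{proof}

By (a) and (b), the bounds in (a) hold uniformly on compact subintervals of $\tau<0$. By Lemma \ref{reg} and interior estimates, the frames of any sequence of times tending to $T$ have a subsequence along which $\hat u$ and $\hat w$ converge locally uniformly on $\overline\cP\times(-\infty,0)$. We call the resulting solutions, and their translates and dilates, \emph{limits} of $u$.

A limit satisfies (a)--(c) at all negative times, with $T=0$, and Lemma \ref{reg} applies to it. Its function $\hat\zeta$ is convex, and $\hat\zeta_t\ge0$ by Proposition \ref{exist}(ii). The potentials on $\R^N$ converge uniformly in relative error, because $u\le C\jx^{-(N-2)/m}$ with $(N-2)/m>N$.

\section{Radial symmetry of the limits}\label{s5}

This section contains the main step of the proof.

\begin{thm}\label{radial}
Every limit of $u$ is radially symmetric about a point independent of time.
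\end{thm}

We fix a limit and omit the hats. Recall that $Q=-w_r$ and $a=m\zeta^2$. Define
\[
\cH=\partial_t-aL_4,\qquad\cH'=\Big(1+\frac2\kappa\Big)\partial_t-aL_4 .
\]
We regard these as operators on $\R^{N+4}\setminus\{y=0\}$. For functions that are bounded below, the set $\{y=0\}$ can be ignored in the maximum principle and in Lemma \ref{far}: add $\eps/y$, which is annihilated by $L_4$.

Since $2\kappa<N$ and $k(\nu+2)>N+2$, we can fix $\delta$ with
\[
0<\delta\le2-\frac{4\kappa}N,\qquad kj\ge N+2,\qquad\text{where } j=\nu+2-\delta .
\]

\begin{lem}\label{ident}
Let $E\in\R^{N+1}$ and $g=\partial_E^2w$. Then
\begin{gather}
\cH g=2\nu\,\zeta^{-\nu-2}(\partial_E\zeta)^2\ge0,\qquad
\cH'g=\frac{2\nu}\kappa\,\zeta^{-\nu-1}\partial_E^2\zeta\ge0,\label{I1}\\
\cH Q=4a\,w_{rr},\qquad\cH\Big(\frac Q{\sqrt y}\Big)=\frac ay\cdot\frac Q{\sqrt y},\label{I2}\\
\cH'\zeta^{-j}\le0 .\label{I3}
\end{gather}
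\end{lem}

\begin{proof}
By \eqref{affine}, $g_t=-\partial_E^2v$ and $L_4g=-\partial_E^2u$. Using $m(\nu+2)=\nu$, we compute
\begin{align*}
\partial_E^2v&=-\nu\zeta^{-\nu-1}\partial_E^2\zeta+\nu\kappa\,\zeta^{-\nu-2}(\partial_E\zeta)^2,\\
a\,\partial_E^2u&=-\nu\zeta^{-\nu-1}\partial_E^2\zeta+\nu(\kappa+2)\zeta^{-\nu-2}(\partial_E\zeta)^2 .
\end{align*}
This gives \eqref{I1}. Similarly $Q_t=v_r=au_r=aL_2Q$. Then \eqref{I2} follows from
\[
L_4=L_2+4\partial_r,\qquad L_4(y^{-1/2}Q)=y^{-1/2}(L_2Q-Q/y).
\]
Finally, by \eqref{ext},
\[
\cH'\zeta^{-j}=-mj\,\zeta^{-j}\Big[\frac2\kappa\,\zeta L_0\zeta-8\zeta\zeta_r-\delta\,\Gamma(\zeta)\Big].
\]
Convexity gives $L_0\zeta\ge2N\zeta_r$, and $\zeta_t\ge0$ gives $\zeta L_0\zeta\ge\kappa\Gamma(\zeta)\ge0$. So the bracket is at least $\big(\frac2\kappa-\frac4N-\frac\delta\kappa\big)\zeta L_0\zeta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
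We begin with two observations. First,
\begin{equation}\label{grow}
\zeta_*(t/2)\ge(1+c)\,\zeta_*(t)\qquad\text{for all }t<0 .
\end{equation}
Indeed, in the frame of time $t$ the function $f=1-v$ solves $f_t=a\Delta f$ on $\R^N$. It is nonnegative from time $-1$ on, and at time $-1$ it is at least $\frac12$ on a fixed ball. Lemma \ref{far}(ii) gives $f(\xi(-\frac12),-\frac12)\ge c$.

Second, suppose that $g=\partial_E^2w$ is nonnegative, and positive on a ball at some time $t_1$. By \eqref{I1} and Lemma \ref{far}(ii) with $D=N+4$,
\begin{equation}\label{low}
g\ge c\,(1+r)^{-1-N/2}\qquad\text{at time }t_1/2 .
\end{equation}
Since $kj\ge N+2$, the right side is at least $\eps\zeta^{-j}$ for some $\eps>0$. By \eqref{I1}, \eqref{I3} and the maximum principle for $\cH'$,
\begin{equation}\label{persist}
g\ge\eps\,\zeta^{-j}\qquad\text{on }\cP\times[t_1/2,0).
\end{equation}

\emph{Step 1: $w_{rr}\ge0$.} By (a), $a/y\ge c/|t|$. So \eqref{I2} shows that $|t|^cQ/\sqrt y$ is a supersolution of $\cH$. Lemma \ref{reg}, applied in the frame of a time $t_1$, gives $|w_{rr}|\le CQ/(\ell(t_1)\sqrt y)$ at that time. Since $\cH w_{rr}\ge0$,
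\[
w_{rr}\ge-\frac C{\ell(t_1)}\Big(\frac{|t|}{|t_1|}\Big)^c\frac Q{\sqrt y}\qquad\text{for }t_1<t<0 .
\]
Let $t_1\to-\infty$. By (c), $\ell(t_1)$ stays bounded below, and the claim follows.

\emph{Step 2: the center.} Work in any frame. Since $Q\asymp(1+r)^{-N/2}$, there is a fixed $R$ such that $\int_1^Rw_{rr}(0,y,-2)\,dy\ge c$. By interior estimates, $w_{rr}\ge c$ at time $-2$ on a ball of fixed radius, lying in a fixed compact subset of $\cP$. Thus \eqref{low} and \eqref{persist} hold for $g=w_{rr}$ and $t_1=-2$, with constants independent of the frame. By \eqref{low}, \eqref{I2} and $k>1$,
\begin{equation}\label{gain}
\cH Q\ge cQ/|t|\qquad\text{for all }t<0 .
\end{equation}

Now evaluate \eqref{persist} at a later time $t'$, at the point $(x,y)=(\xi(t'),\ell(t')^2)$. There $\zeta\asymp\zeta_*(t')$, and $w_{rr}\le C\ell(t')^{-2}\zeta_*(t')^{-\nu-2}$ by Lemma \ref{reg}. In the unscaled variables this gives
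\[
\ell(t')^2\zeta_*(t')^\delta\le C\,\ell(t)^2\zeta_*(t)^\delta\qquad(t<t'<0).
\]
By \eqref{grow}, $\ell(2^{-i}t)/\ell(t)$ decays geometrically in $i$, uniformly in $t$. By (b), there is then a point $x_0$ with $|\xi(t)-x_0|\le C\ell(t)$ for all $t<0$. We take $x_0$ as the origin. The bounds in (a), and hence Lemma \ref{reg}, hold in frames centered at this point.

\emph{Step 3: $g\ge0$.} Let $E=(e,0)$ with $|e|=1$, and $g=\partial_E^2w$. By Lemma \ref{reg}, $|g|\le CQ$ at all times, with a single constant $C$. By \eqref{gain}, $|t|^cQ$ is a supersolution of $\cH$. Since $\cH g\ge0$,
\[
g\ge-C\,(|t|/|t_1|)^c\,Q\qquad\text{for }t_1<t<0 .
\]
Letting $t_1\to-\infty$ gives $g\ge0$.

\emph{Step 4: $g\equiv0$.} If not, then \eqref{persist} holds for $g$. At the point $(x,y)=(0,\ell(t)^2)$ we have $\zeta\asymp\zeta_*(t)$ and $g\le CQ\le C\zeta_*(t)^{-\nu-2}$. Hence $\eps\le C\zeta_*(t)^{-\delta}$ for all $t$ near $0$. This contradicts \eqref{grow}.

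By the first identity in \eqref{I1}, we now have $\partial_E\zeta\equiv0$ for all $E=(e,0)$. So $\zeta$ depends only on $r$ and $t$, and its boundary values are radial.
\end{proof}

\section{The vanishing profile}\label{s6}

From now on we work on $\R^N$ only. Let $W$ be the potential of $U$, and set
\[
V=U^m=-W_t,\qquad W_\mu(x,t)=\mu^\nu W(\mu x,t),\qquad \sigma=1+m\alpha .
\]
Each $W_\mu$ is fixed by the rescalings
\begin{equation}\label{kscale}
w\longmapsto\lambda^{-\sigma}w(\lambda^\beta x,\lambda t).
\end{equation}
We call the translates of $U_\mu$ in space and time \emph{King solutions}. This family is invariant under both scalings of the equation.

The difference $d$ of the potentials of two of our solutions satisfies
\begin{equation}\label{diff}
d_t=b\,\Delta d,\qquad b=\frac{u_1^m-u_2^m}{u_1-u_2}\asymp\jx^{2k},
\end{equation}
on compact time intervals where both are positive. So potentials obey the comparison principle. In particular, if $w_1\ge\lambda w_2$ at a time $t_1$, then
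\begin{equation}\label{life}
w_1(x,t)\ge\lambda w_2\big(x,t_1+\lambda^{m-1}(t-t_1)\big),\qquad T_1-t_1\ge\lambda^{1-m}(T_2-t_1),
\end{equation}
where $T_1,T_2$ are the extinction times.

\begin{prop}\label{sturm}
Some limit of $u$ coincides at some time with a King solution vanishing at $t=0$.
\end{prop}

\begin{proof}
Suppose not. Let $w$ be the potential of a limit, radial about the origin, and let $d_\mu=W_\mu-w$. Then $d_\mu$ takes both signs at every time. Otherwise Lemma \ref{far}(ii) and \eqref{life} would make the two extinction times different.

Say that a radial function has \emph{type} $(+,-)$ if, for some $\rho\in[0,\infty]$, it is nonnegative for $|x|<\rho$ and nonpositive for $|x|>\rho$. Define type $(-,+)$ similarly. Each type is closed under pointwise limits. Each is also preserved by \eqref{diff}, because by the maximum principle every component of $\{d_\mu\neq0\}$ in the $(|x|,t)$ plane reaches back to the initial time.

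At $t=-1$, consider $\log(|x|^\nu w)$ and $\log(|x|^\nu W)$ as functions of $\log|x|$. Both are asymptotic, with their derivatives, to lines of slope $\nu>0$ at $-\infty$ and to lines of slope $\nu+2-N<0$ at $+\infty$. Replacing $W$ by $W_\mu$ translates the second graph by $-\log\mu$. For a large translation the graphs cross exactly once. So $d_\mu$ has type $(+,-)$ for large $\mu$ and type $(-,+)$ for small $\mu$, at all times $t\ge-1$. Evaluating at $x=0$ gives $w(0,t)\asymp|t|^\sigma$, that is, $\ell(t)\asymp|t|^\beta$ for $t\geq-1$.

Let $\mu_*>0$ be the infimum of those $\mu$ for which, at some time, $d_{\mu'}$ has type $(+,-)$ for all $\mu'\ge\mu$. Rescale $w$ by \eqref{kscale} with $\lambda_i\to0$. Since $\ell(t)\asymp|t|^\beta$, a subsequence $w_i$ converges to the potential $\tilde w$ of another radial limit of $u$. The function $d=W_{\mu_*}-\tilde w$ has type $(+,-)$ and takes both signs at every time.

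On a short time interval, choose $0<\rho_1<\rho_2$ with $d>0$ at $|x|=\rho_1$ and $d<0$ at $|x|=\rho_2$. By the strong maximum principle and Lemma \ref{far}(i), at later times in this interval we have $d>0$ for $|x|\le\rho_1$ and $d\le-c|x|^{2-N}$ for $|x|\ge\rho_2$. By Angenent's theorem \cite{Ang}, at all but a discrete set of these times the zeros of $d$ in $[\rho_1,\rho_2]$ are simple. At such a time there is exactly one zero.

These properties are stable under convergence in $C^1_{\rm loc}$ combined with uniform convergence in relative error. So there is $\eps>0$ such that, for large $i$, the function $W_\mu-w_i$ has type $(+,-)$ at that time whenever $|\mu-\mu_*|\le\eps$. This contradicts the definition of $\mu_*$.
\end{proof}

It follows that $U^{(m-1)/2}$ is convex in $x$. We use this to analyze the linearized equation
\begin{equation}\label{lin}
\phi_t=A\Delta\phi,\qquad A=mU^{m-1}.
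\end{equation}
Its solutions include $W_t$, $\partial_iW$ and $S=x\cdot\nabla W+\nu W$.

\begin{lem}\label{linear}
There are $C,\gamma_0>0$ with the following property. Let $\phi$ solve \eqref{lin} for $-1<t<0$, with $\phi/W$ bounded on compact time intervals and $|\phi|\le W$ at $t=-\frac12$. Then
\[
\phi=c_0W_t+b_0\cdot\nabla W+c_1S+\phi^\perp,
\]
where $|c_0|+|b_0|+|c_1|\le C$ and $|\phi^\perp|\le C|t|^{\gamma_0}W$ for $-\frac12\le t<0$.
\end{lem}

\begin{proof}
Write $\phi=|t|^\sigma\varphi(x/|t|^\beta,\tau)$ with $\tau=-\log|t|$. Then
\[
\varphi_\tau=\mathcal A\varphi:=A_0\Delta\varphi-\beta x\cdot\nabla\varphi+\sigma\varphi,\qquad A_0=A(\cdot,-1)\asymp\jx^{2k}.
\]
The operator $\mathcal A$ is self-adjoint in $L^2(\omega A_0^{-1}dx)$, where
\[
\omega=\exp\Big(-\beta\int_0^{|x|}\frac{\rho\,d\rho}{A_0(\rho)}\Big)\asymp1 .
\]
Its form domain is $\dot H^1(\R^N)$. This embeds compactly, by Hardy's inequality and $k>1$, so the spectrum is discrete. Scaled interior estimates give $|\nabla\varphi|\le C\jx^{1-N}$ on compact time intervals, so $\varphi$ is given by its eigenfunction expansion. At $t=-1$ the functions $V$, $\partial_iW$, $S$ are eigenfunctions with eigenvalues $1$, $\beta$, $0$. We claim that all other eigenvalues are negative, and we separate variables by spherical harmonics.

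\emph{Degree $0$.} The first eigenfunction is $V>0$. With $\zeta=U^{(m-1)/2}$ we have
\[
-\Delta S=(\nu+2)\,U\,\frac{\zeta-x\cdot\nabla\zeta}\zeta .
\]
By convexity the right side changes sign once, from positive to negative. So $S$ first decreases, and its radial derivative changes sign at most once. Since $S(0)>0$, and $S$ tends to $0$ from below at infinity, $S$ has exactly one zero. By Sturm's theorem it is the second eigenfunction.

\emph{Degree $1$.} The radial factor of $\partial_iW$ has one sign, so $\beta$ is the first eigenvalue. By the min-max principle, the second eigenvalue is strictly less than the second radial one, which is $0$.

\emph{Degree at least $2$.} Write $\nabla W=-M(|x|)\,x$. Then $NM$ is the average of $U$ over $B_{|x|}$, so $M>0$, $M'\le0$ and $M'\not\equiv0$. The function $\chi=-x_1\partial_2W=x_1x_2M$ satisfies
\[
\mathcal A\chi=-2A_0\,\partial_1\partial_2W=2A_0\,x_1x_2\,M'/|x| .
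\]
Pairing this with the first eigenfunction of degree $2$ shows that its eigenvalue is negative. Higher degrees follow by the min-max principle.

This proves the claim. It gives the decomposition, with $\varphi^\perp$ decaying like $e^{-\gamma_1\tau}$ in $L^2(\omega A_0^{-1}dx)$ for some $\gamma_1>0$. By interior estimates it decays at the same rate on every ball. Let $n(\tau)$ be the supremum of $|\phi^\perp|/W$ at time $t=-e^{-\tau}$. Comparison with multiples of $V$ gives $n(\tau')\le Cn(\tau)$ for $\tau\le\tau'\le\tau+1$. Lemma \ref{far}(i), with $R$ large and fixed, then gives
\[
n(\tau+1)\le Ce^{-\gamma_1\tau}+\tfrac12n(\tau).
\]
Hence $n$ decays exponentially.
\end{proof}

\begin{prop}\label{improve}
There are $\vartheta\in(0,1)$ and $\eps_0,C>0$ with the following property. Let $t$ be close to $T$. Suppose that, after a translation and scalings of $u$ which take $t$ to $-1$ and $T$ to $0$,
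\[
|w/W-1|\le\eps\le\eps_0\qquad\text{at time }-1 .
\]
Then $|w/W-1|\le C\eps$ at all times in $[-1,-\vartheta]$. Moreover there are $x'$ and $\mu'$ with $|x'|+|\mu'-1|\le C\eps$ such that
\[
\Big|\frac{w(x,-\vartheta)}{W_{\mu'}(x-x',-\vartheta)}-1\Big|\le\frac\eps2\qquad\text{for all }x .
\]
\end{prop}

\begin{proof}
By \eqref{life}, for each $s\in(0,1)$ we have $|w/W-1|\le C_s\eps$ on $[-1,-s]$ when $\eps$ is small. The rescaled solution differs from the frame of time $t$ by a bounded translation and dilation. So the bounds of Proposition \ref{compact} hold for it.

Consider any sequence $w_i$ of such rescaled potentials with $\eps_i\to0$. By \eqref{diff} and interior estimates, a subsequence of $(w_i-W)/\eps_i$ converges locally uniformly for $-1<t<0$ to a solution $\phi$ of \eqref{lin}. Decompose $\phi$ by Lemma \ref{linear}, and set
\[
W^i(x,t)=W_{1+c_1\eps_i}(x+\eps_ib_0,\ t+c_0\eps_i).
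\]
The functions $(w_i-W^i)/\eps_i$ converge locally uniformly to $\phi^\perp$. They solve equations of the form \eqref{diff}, and they are bounded by $C_sW$ on $[-2s,-s]$. Apply Lemma \ref{far}(i) on this interval, with $R$ large depending on $s$. We obtain
\begin{equation}\label{small}
\limsup_{i\to\infty}\ \eps_i^{-1}\sup_x\Big|\frac{w_i(x,-s)}{W^i(x,-s)}-1\Big|\le C_0s^{\gamma_0}\qquad(0<s<\tfrac14),
\end{equation}
with $C_0$ independent of $s$ and of the sequence.

The extinction times of $w_i$ and $W^i$ differ by $|c_0|\eps_i$. So \eqref{life} and \eqref{small} give $|c_0|\le Cs^{1+\gamma_0}$ for every $s$, that is, $c_0=0$. Fix $\vartheta<\frac14$ with $C_0\vartheta^{\gamma_0}<\frac12$. Then the conclusion holds along a subsequence of every such sequence, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sturm}, there are times arbitrarily close to $T$ at which $w$ is within relative error $\eps_0$ of the potential of a King solution vanishing at $T$. Start at such a time $T-s_0$ and iterate Proposition \ref{improve}. At the times $T-s_i$, where $s_i=\vartheta^is_0$, we obtain King solutions with centers $x_i$ and parameters $\mu_i$. The relative errors are at most $2^{-i}\eps_0$, and
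\[
|\mu_{i+1}/\mu_i-1|\le C2^{-i},\qquad|x_{i+1}-x_i|\le C2^{-i}s_i^\beta/\mu_i .
\]
So $\mu_i\to\mu>0$ and the centers converge to a point $x_0$, with errors $O(2^{-i})$ and $O(2^{-i}s_i^\beta)$ respectively. Writing $W$ and $V$ for $W_\mu(x-x_0,t-T)$ and $V_\mu(x-x_0,t-T)$, we conclude that
\[
|w/W-1|\le Cs^{2\gamma},\qquad s=T-t,
\]
for some $\gamma>0$.

Let $h=s^{1+\gamma}$. By the Aronson--B\'enilan inequality,
\[
(1-Ch)\frac{w(t)-w(t+h)}h\le v(t)\le(1+Ch)\frac{w(t-h)-w(t)}h .
\]
Since $W\le CsV$ and $|V_t|\le CV/s$, both sides equal $V(1+O(s^\gamma))$. This proves the estimate for $t$ near $T$. For the remaining times it follows from Lemma \ref{basic}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reg}]
We work in a region where $1+r\asymp R^2$, $R\ge1$. There $a\asymp R^{2k}$. After rescaling $x$ and $\sqrt y$ by $R$, and time by $R^{2-2k}\le1$, the equations for $v$ and $\hat v$ have diffusion coefficients of order one. Interior estimates give the bounds for $v$. The bounds for $w$ then follow from $-\Delta w=u$ and $(N-2)/m>N$. In the same way we get the upper bounds for the derivatives of $\hat w$ where $y\ge\frac12\jx^2$.

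Now let $\jx\asymp R$ and $y\le\jx^2$. By convexity in $y$, we have $0\le\hat\zeta-\zeta\le CyR^{k-2}$. Hence
\begin{equation}\label{lip}
0\le v-\hat v\le CyR^{-N},\qquad0\le u-\hat u\le CyR^{-N-2}.
\end{equation}
Combined with interior estimates at the scale $\sqrt y$, this shows that $R^{N-2}\hat v$ is uniformly H\"older continuous up to $y=0$ in the rescaled variables.

Put $G=(w-\hat w)/y$, regarded as a function on $\R^{N+4}$. Since $L_0(yG)=yL_4G$, for $y>0$ we have
\[
-L_4G=\frac{u-\hat u}y,\qquad G_t=b\,L_4G,\qquad b=\frac{v-\hat v}{u-\hat u}.
\]
Moreover $0\le G\le CR^{2-N}/y$, and $G=o(1/y)$ as $y\to0$. The set $\{y=0\}$ has codimension four, so a cutoff argument shows that the first equation holds across it. By \eqref{lip} and elliptic estimates, $G\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $G\le CR^{-N}$. Also $G_t$ is bounded, by \eqref{lip}. So $G$ is a strong solution of the second equation, whose rescaled coefficient is H\"older continuous. The Schauder estimates give $|\nabla_X^iG|\le CR^{-N-i}$ for $i\le2$.

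Since $G$ is radial in $z$, the quantities $G_y$, $yG_{yy}$ and $\sqrt y\,\nabla_xG_y$ are bounded by $C\sup|\nabla_X^2G|$. From $\hat w=w-yG$ we obtain, in the coordinates $(x,y)$,
\[
|\hat w_y|+|\nabla_x^2\hat w|\le CR^{-N},\qquad|\nabla_x\hat w_y|\le CR^{-N-1},\qquad|\hat w_{yy}|\le CR^{-N-2}.
\]
In these coordinates $\partial_r=\partial_y$ and $\partial_E=e\cdot\nabla_x-2(e\cdot x)\partial_y$. This proves all the upper bounds.

Finally, $Q$ is nonnegative and bounded, and $L_2Q=\hat u_r\le0$ for $y>0$. So $Q$ extends to a superharmonic function on $\R^{N+2}$. For $|x|\le1$ and a large fixed $Y$,
\[
\int_0^YQ\,dy=w(x)-\hat w(x,Y)\ge c .
\]
Thus the integral of $Q$ over a fixed ball of $\R^{N+2}$ is at least $c$. Superharmonicity then gives $Q\ge c\langle X\rangle^{-N}=c\,(1+r)^{-N/2}$.
\end{proof}

\end{document}
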